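\documentclass{article}

\usepackage{amsmath,amssymb}
\def\qed{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the stabilization theorem for genus-two Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kamada proved that a genus-two Lefschetz fibration, possibly achiral, splits into basic fibrations after fiber sum with enough copies of a fixed one, provided that its negative reducible fibers do not outnumber its positive ones. We give a short algebraic proof. It lowers his bound on the number of copies, and extends the bound to fibrations with negative reducible fibers.
\end{abstract}

\section{Introduction}

Auroux \cite{Auroux2003} classified chiral genus-two Lefschetz fibrations up to stabilization by fiber sum, starting from a theorem of Siebert and Tian \cite{ST}. Kamada \cite{Kam12} extended the classification to the achiral case by a calculus of planar graphs called charts, and Endo and Kamada \cite{EK} applied the same calculus in higher genus. In this note Kamada's theorem is proved without charts. One exchange formula removes all negative and all reducible singular fibers, and what remains is identified directly from Birman's presentation of the mapping class group. As in \cite{Kam12}, the theorem of Siebert and Tian is needed for the numerical bound on the number of stabilizations. We use it nowhere else.

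\section{Lefschetz fibrations}

Our Lefschetz fibrations have base $S^2$ and a closed genus-two surface as general fiber. Each singular fiber contains one critical point, modeled in oriented coordinates on $z_1z_2$ ({\it positive}) or on $\overline{z_1}z_2$ ({\it negative}), and its vanishing cycle is essential. Its {\it type} is ${\rm I}^\pm$ if the vanishing cycle is non-separating and ${\rm II}^\pm$ otherwise, the sign being that of the critical point. The numbers of singular fibers of $f$ of the four types are written $n_{\rm I}^\pm(f)$ and $n_{\rm II}^\pm(f)$.

Let $MC$ be the mapping class group of the fiber. Positive and negative Dehn twists along essential loops fall into the same four types, and each type is one conjugacy class of $MC$. A {\it system} is a finite sequence $X=(x_1,\dots,x_n)$ of such twists, and $n_{\rm I}^\pm(X)$, $n_{\rm II}^\pm(X)$ count its entries of each type. We write $[X]=x_1\cdots x_n\in MC$ for its product, $XY$ for concatenation, and $X^k$ for the concatenation of $k$ copies of $X$. For $g\in MC$ we put $x^g=g^{-1}xg$ and $X^g=(x_1^g,\dots,x_n^g)$.

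A {\it Hurwitz move} replaces two adjacent entries $(x,y)$ by $(y,x^y)$. These moves generate an equivalence relation $\sim$. It preserves the product and the number of entries of each type, and it is compatible with concatenation and conjugation.

The monodromy of a Lefschetz fibration is recorded by a system with product $1$, called a {\it Hurwitz system}. Two fibrations are isomorphic exactly when their Hurwitz systems satisfy $X\sim Y^g$ for some $g$. A fiber sum of fibrations with Hurwitz systems $X$ and $Y$ has Hurwitz system $XY^g$, where $g$ depends on the gluing. See \cite{GS, Kas80, Matsu96} for these facts.

\section{Main result}

Let $\zeta_1,\dots,\zeta_5$ be the positive Dehn twists along the standard chain of five loops on the fiber, and put $\iota=\zeta_1\zeta_2\zeta_3\zeta_4\zeta_5^2\zeta_4\zeta_3\zeta_2\zeta_1$. By Theorem~4.8 of \cite{Birman}, $MC$ has a presentation with generators $\zeta_1,\dots,\zeta_5$ and relations
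\begin{eqnarray}
&& \zeta_i\zeta_j=\zeta_j\zeta_i \quad (|i-j|\geq 2), \qquad
\zeta_i\zeta_{i+1}\zeta_i=\zeta_{i+1}\zeta_i\zeta_{i+1}, \label{eq:braid}\\
&& \iota\,\zeta_i=\zeta_i\,\iota, \label{eq:central}\\
&& \iota^2=1, \qquad (\zeta_1\zeta_2\zeta_3\zeta_4\zeta_5)^6=1. \label{eq:closed}
\end{eqnarray}
The element $\sigma=(\zeta_1\zeta_2)^6$ is a twist of type ${\rm II}^+$. We put
$$A=(\zeta_1,\zeta_2,\zeta_3,\zeta_4,\zeta_5),\qquad
B=(\zeta_5,\zeta_4,\zeta_3,\zeta_2,\zeta_1),\qquad T=AB,$$
$$\Phi=(\zeta_3,\zeta_4,\zeta_5,\zeta_2,\zeta_3,\zeta_4,\zeta_1,\zeta_2,\zeta_3).$$

\begin{definition}[\cite{Auroux2003, Kam12}]{\rm
The {\it basic Lefschetz fibrations} are the five fibrations in the following table.
}\end{definition}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
 & Hurwitz system & $n_{\rm I}^+$ & $n_{\rm I}^-$ & $n_{\rm II}^+$ & $n_{\rm II}^-$\\
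\hline
$f_0$ & $W_0=T^2$ & 20 & 0 & 0 & 0\\
$f_1$ & $W_1=A^6$ & 30 & 0 & 0 & 0\\
$f_2$ & $W_2=(\sigma)\,\Phi^2\,T$ & 28 & 0 & 1 & 0\\
$f'_1$ & $W'_1=(\zeta_1,\zeta_1^{-1})$ & 1 & 1 & 0 & 0\\
$f'_2$ & $W'_2=(\sigma,\sigma^{-1})$ & 0 & 0 & 1 & 1\\
\hline
\end{tabular}
\end{center}

Fiber sum is written $\#$, and $m f$ stands for $m$ summands equal to $f$.

\begin{theorem}[cf. Theorem~2 of \cite{Kam12}]\label{thm:main}
The following hold for every genus-two Lefschetz fibration $f$ over $S^2$ with $n_{\rm II}^+(f)\geq n_{\rm II}^-(f)$.
\begin{itemize}
\item[{\rm (1)}] The integer
${\cal E}(f)=n_{\rm I}^+(f)-n_{\rm I}^-(f)-28\,(n_{\rm II}^+(f)-n_{\rm II}^-(f))$
is divisible by $10$. We write $\epsilon(f)\in\{0,1\}$ for the residue of ${\cal E}(f)/10$ modulo~$2$.
\item[{\rm (2)}] There is a positive integer $m_0$ such that, for every $m\geq m_0$,
$$f\,\#\,m f_0\ \cong\ (a+m)f_0\,\#\,b f_1\,\#\,c f_2\,\#\,d f'_1\,\#\,e f'_2,$$
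where $a+m$, $b$, $c$, $d$, $e$ are non-negative integers.
\item[{\rm (3)}] Every such decomposition satisfies
$$c=n_{\rm II}^+(f)-n_{\rm II}^-(f),\quad d=n_{\rm I}^-(f),\quad e=n_{\rm II}^-(f),\quad 20a+30b={\cal E}(f).$$
One can choose $b=\epsilon(f)$ and $a=({\cal E}(f)-30\,\epsilon(f))/20$.
\item[{\rm (4)}] One can choose $m_0=\lfloor n_{\rm I}^-(f)/2\rfloor+2\,n_{\rm II}^+(f)+1$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The theorem is Kamada's, apart from an improvement in (4). He obtains $m_0=n_{\rm I}^-(f)+2\,n_{\rm II}^+(f)+1$, under the extra assumption $n_{\rm II}^-(f)=0$. When all singular fibers are positive, the decomposition (2) goes back to Auroux \cite{Auroux2003}.

The statement in \cite{Kam12} calls $a$ itself non-negative, and this has to be read as $a+m\geq 0$. Indeed, inverting every entry of $W_0$ gives a fibration with ${\cal E}=-20$, for which $20a+30b={\cal E}$ has no non-negative solution. Whenever this equation does have a non-negative solution, the pair $(a,b)$ chosen in (3) is one.
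}\end{remark}

\section{Central systems}

We call a system $C$ {\it central} if $[C]$ lies in the center of $MC$. Hurwitz systems are central, and so is $T$, by (\ref{eq:central}). We call a system {\it plain} if all its entries are of type ${\rm I}^+$. The next lemma collects standard facts (cf. Lemmas~6--8 of \cite{Auroux2003} and the nomadic charts of \cite{Kam12}).

\begin{lemma}\label{lem:moves}
Let $X$ be a system and $C$ a central system.
\begin{itemize}
\item[{\rm (a)}] If $U$ is a subsequence of $X$, not necessarily consecutive, then $X\sim UV$ for some system $V$.
\item[{\rm (b)}] $XC\sim CX$.
\item[{\rm (c)}] If $\zeta_1,\dots,\zeta_5$ all occur in $X$, then $CX\sim C^gX$ for every $g\in MC$.
\item[{\rm (d)}] $A^kB^k\sim T^k$ for every $k\geq 1$.
\end{itemize}
\end{lemma}

{\it Proof.}
(a) Move the entries of $U$ to the left, one after another. The entry that goes left in a Hurwitz move is unchanged.

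(b) Moving the entries of $C$ to the left gives $XC\sim CX^{[C]}=CX$.

(c) Write $X=X_1(\zeta_i)X_2$. By (b),
$$CX\sim X_1\,C\,(\zeta_i)\,X_2\sim X_1\,(\zeta_i)\,C^{\zeta_i}X_2\sim C^{\zeta_i}X.$$
This applies equally to every conjugate of $C$, and the $\zeta_i$ generate $MC$.

(d) By (b), $A^kB^k=A^{k-1}TB^{k-1}\sim A^{k-1}B^{k-1}T$. Use induction on $k$. \qed

\vspace{0.3cm}

By (b) and (c), a fiber sum having $f_0$ or $f_1$ as a summand depends neither on the order of the summands nor on the gluings.

We shall derive Theorem~\ref{thm:main} from two statements about systems.

\begin{theorem}\label{thm:split}
Let $X$ be a system with $c=n_{\rm II}^+(X)-n_{\rm II}^-(X)\geq 0$, and put $d=n_{\rm I}^-(X)$ and $e=n_{\rm II}^-(X)$. If $k>n_{\rm I}^-(X)+4\,n_{\rm II}^+(X)$, then there is a plain system $P$ with
$$X\,T^k\ \sim\ P\,T\;W_2^{\,c}\,(W'_1)^d\,(W'_2)^e.$$
\end{theorem}

\begin{theorem}\label{thm:plain}
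Let $Y$ be a plain system with $[Y]=1$. Then there are $r\in\mathbb{Z}$ and $b\in\{0,1\}$ such that $Y\,W_0^{\,l}\sim W_0^{\,r+l}\,W_1^{\,b}$ for all sufficiently large $l$.
\end{theorem}

They are proved in the next two sections.

\section{Proof of Theorem~\ref{thm:split}}

\begin{lemma}\label{lem:exchange}
There are plain systems $Q_1$, $Q_2$, $Q_3$ with
$${\rm (i)}\ \ (\zeta_1^{-1})\,T\sim W'_1\,Q_1,\qquad
{\rm (ii)}\ \ (\sigma)\,T^4\sim W_2\,Q_2,\qquad
{\rm (iii)}\ \ (\sigma^{-1})\,W_2\sim W'_2\,Q_3.$$
\end{lemma}

{\it Proof.}
For (i) and (iii), interchange the first two entries. For (ii), consider the array
$$\begin{array}{ccc}
\zeta_3&\zeta_4&\zeta_5\\
\zeta_2&\zeta_3&\zeta_4\\
\zeta_1&\zeta_2&\zeta_3
\end{array}$$
Reading it by rows gives $\Phi$. Let $\Psi$ be the result of reading it by columns, each from top to bottom. Two entries come in different orders in $\Phi$ and $\Psi$ only if one lies strictly above and strictly to the right of the other. Their indices then differ by at least $2$, so they commute. Hence $\Phi\sim\Psi$.

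Each row is a subsequence of $A$ and each column is a subsequence of $B$, so $\Phi\Psi$ is a subsequence of $A^3B^3$. By Lemma~\ref{lem:moves}(d) and (a),
$$T^3\sim A^3B^3\sim\Phi\,\Psi\,Q_2\sim\Phi^2\,Q_2$$
for some plain $Q_2$. Thus $(\sigma)\,T^4\sim(\sigma)\,\Phi^2\,Q_2\,T\sim W_2\,Q_2$ by Lemma~\ref{lem:moves}(b). \qed

\vspace{0.3cm}

{\it Proof of Theorem~\ref{thm:split}.}
Each equivalence in Lemma~\ref{lem:exchange} has the form $(s)\,C\sim D\,Q$, with $C$ and $D$ central and $Q$ plain. Any twist $x$ of the same type as $s$ equals $s^g$ for some $g$. For all systems $X_1$ and $X_2$, Lemma~\ref{lem:moves}(b) and (c) give
\begin{equation}\label{eq:exchange}
\begin{split}
X_1\,(x)\,X_2\;C\,T\ &\sim\ X_1\,(x)\,C^g\,X_2\;T\\
&\sim\ X_1\,D^g\,Q^g\,X_2\;T\ \sim\ X_1\,Q^g\,X_2\;D\,T.
\end{split}
\end{equation}
So, as long as a spare $T$ is present, we can replace the entry $x$ by a plain system while turning a block $C$ into a block $D$. Central blocks can be rearranged freely by Lemma~\ref{lem:moves}(b).

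Start from $XT^k$ and keep one $T$ as the spare. Apply (\ref{eq:exchange}) with (i) to each entry of $X$ of type ${\rm I}^-$, and with (ii) to each entry of $X$ of type ${\rm II}^+$. This consumes $n_{\rm I}^-(X)+4\,n_{\rm II}^+(X)\leq k-1$ copies of $T$, and produces $d$ copies of $W'_1$ and $c+e$ copies of $W_2$. Then apply (\ref{eq:exchange}) with (iii) to each entry of $X$ of type ${\rm II}^-$. This turns $e$ of the copies of $W_2$ into copies of $W'_2$. Now $X$ has been replaced by a plain system. Followed by the unused copies of $T$ other than the spare, it is the required $P$. \qed

\section{Proof of Theorem~\ref{thm:plain}}\label{sect:plain}

The $\sim$-classes of plain systems form a monoid under concatenation, and $T$ commutes with all its elements by Lemma~\ref{lem:moves}(b). Let $G$ be the monoid of fractions $XT^{-k}$ $(k\geq 0)$, in which $XT^{-k}=X'T^{-k'}$ means that $XT^{k'+l}\sim X'T^{k+l}$ for some $l\geq 0$. Let $z_i\in G$ be the class of the one-term system $(\zeta_i)$.

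By Lemma~\ref{lem:moves}(a), $T\sim(\zeta_i)\,V\sim V^{\zeta_i^{-1}}(\zeta_i)$ for some plain $V$. Hence $z_i$ is invertible in $G$. For a twist $x$ of type ${\rm I}^+$, a Hurwitz move gives $z_i^{-1}\,(x)\,z_i=(x^{\zeta_i})$. It follows that, if $w$ is a word in the $z_i^{\pm1}$ and $g$ is the same word in the $\zeta_i^{\pm1}$, then
\begin{equation}\label{eq:conj}
w^{-1}\,(x)\,w=(x^g)\quad\mbox{in $G$.}
\end{equation}
Since every twist of type ${\rm I}^+$ is conjugate to $\zeta_1$, this shows that $G$ is a group, generated by $z_1,\dots,z_5$.

Let $N$ be the subgroup generated by $W_0$ and $W_1$, which is central by Lemma~\ref{lem:moves}(b). The relations (\ref{eq:braid}) can be written $\zeta_i^{\zeta_j}=\zeta_i$ and $\zeta_i^{\zeta_{i+1}\zeta_i}=\zeta_{i+1}$, so the $z_i$ satisfy them by (\ref{eq:conj}). The $z_i$ satisfy (\ref{eq:central}) because $T$ is central in $G$, and they satisfy (\ref{eq:closed}) modulo $N$. Therefore $\zeta_i\mapsto z_i$ defines a homomorphism $MC\to G/N$. By (\ref{eq:conj}) it sends each twist $x$ of type ${\rm I}^+$ to $(x)$, and so it sends $[Y]$ to $Y$. As $[Y]=1$, we get $Y\in N$, that is,
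$$Y=W_0^{\,r}\,W_1^{\,b}\quad\mbox{in $G$}$$
for some integers $r$ and $b$.

Let $\rho\in MC$ be the half-turn of the fiber that reverses the chain, so that $\zeta_i^\rho=\zeta_{6-i}$. As in Lemma~8 of \cite{Auroux2003}, parts (b), (c) and (d) of Lemma~\ref{lem:moves} give
$$W_1^{\,2}\sim W_1\,W_1^{\,\rho}=A^6B^6\sim T^6=W_0^{\,3}.$$
So we may assume that $b\in\{0,1\}$. The theorem now follows from the definition of equality in $G$. \qed

\section{Proof of Theorem~\ref{thm:main}}

Let $X$ be a Hurwitz system of $f$, and let $m_1$ be the number in assertion (4). Then $2m_1>n_{\rm I}^-(f)+4\,n_{\rm II}^+(f)$. Apply Theorem~\ref{thm:split} with $k=2m_1$ and put $Y=PT$. For every $l\geq 0$ we obtain
\begin{equation}\label{eq:reduced}
X\,W_0^{\,m_1+l}\ \sim\ Y\,W_0^{\,l}\;W_2^{\,c}\,(W'_1)^d\,(W'_2)^e.
\end{equation}
The system $Y$ is plain, and taking products shows that $[Y]=1$. By Theorem~\ref{thm:plain}, we can replace $YW_0^{\,l}$ by $W_0^{\,r+l}W_1^{\,b}$ when $l$ is large. This proves assertion (2), with $m=m_1+l$, $a=r-m_1$ and $b\in\{0,1\}$.

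In any decomposition as in assertion (2), counting singular fibers with the table gives
$$n_{\rm I}^+(f)=20a+30b+28c+d,\quad n_{\rm I}^-(f)=d,\quad n_{\rm II}^+(f)=c+e,\quad n_{\rm II}^-(f)=e.$$
These equations determine $c$, $d$, $e$ and show that ${\cal E}(f)=10\,(2a+3b)$. In particular, $b\in\{0,1\}$ forces $b=\epsilon(f)$. Assertions (1) and (3) follow.

For assertion (4) we use Theorem~A of Siebert and Tian \cite{ST}, in the form given in Theorem~9 of \cite{Auroux2003}:
\begin{quote}
{\it Let $Y$ be a plain system with $[Y]=1$. Suppose that the images of its entries under the homomorphism $MC\to S_6$, $\zeta_i\mapsto(i\ \,i+1)$, generate $S_6$. Then $Y\sim W_0^{\,r}W_1^{\,b}$ for some $r\geq 0$ and $b\in\{0,1\}$.}
\end{quote}
Our $Y=PT$ contains every $\zeta_i$, so it satisfies the hypothesis. The replacement in (\ref{eq:reduced}) is therefore possible for every $l\geq 0$, and we can choose $m_0=m_1$. \qed

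\section{Concluding remark}

When all singular fibers of $f$ are of type ${\rm I}^+$, assertion (4) is precisely the conclusion of Siebert and Tian's theorem for $f\,\#\,f_0$. Neither \cite{Kam12} nor this note reproves that case. The reduction of the general bound to their theorem, and all of assertions (1)--(3), are proved above from Hurwitz moves and Birman's presentation.

Several ingredients come from earlier work. Parts (i) and (ii) of Lemma~\ref{lem:exchange} are algebraic forms of two chart constructions in \cite{Kam12}. Part (ii) also has close relatives in Lemma~13 of \cite{Auroux2003} and in \cite{EK}, where the basic systems are written with ascending and descending blocks like $\Phi$ and $\Psi$. Theorem~\ref{thm:plain} is proved in \cite{Kam12} by eliminating the vertices of a chart, one kind at a time. Analogous statements were proved for braid groups by Kharlamov and Kulikov \cite{KK} and for higher genus by Auroux \cite{Auroux2005}, whose rewriting argument is the closest to Section~\ref{sect:plain}. Turning a monoid of Hurwitz classes into a group by inverting a central element is a device from the theory of Hurwitz spaces of finite groups. It is due to Conway and Parker and to Ellenberg, Venkatesh and Westerland (see \cite{FV, Wood}).

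The proof is shorter than that of \cite{Kam12} for three reasons. The $3\times3$ array replaces the explicit charts needed to split off $f_2$. The group $G$ replaces the existence theorem for charts, the chart moves and the elimination of vertices. Finally, formula (\ref{eq:exchange}) treats the types ${\rm I}^-$, ${\rm II}^+$ and ${\rm II}^-$ at once. In particular, a fiber of type ${\rm II}^-$ is paired with the separating twist inside a block $W_2$, which can be conjugated at no cost. In \cite{Kam12} the pairing is made along a path in the chart, at the cost of one $f_0$ for each edge crossed. This is why the assumption $n_{\rm II}^-(f)=0$ is no longer needed in assertion (4).

\end{document}
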